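# Critical collapse of vacuum spacetimes: an obstruction to universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of collapsing gravitational waves, including recent ones with Nakamura initial data, have found no unique critical solution. They cannot exclude that one would emerge with better fine-tuning. We prove an obstruction that holds at the threshold itself. We embed the Nakamura data in the full family of quadrupolar waves, with or without twist, and show that this family crosses a black-hole threshold. We then consider any axisymmetric candidate for the critical solution, or any compact collection of candidates, with no further continuous symmetry. Either some threshold solution fails to approach the candidates, or there are threshold solutions containing two copies of them, at arbitrarily small scales, with different axes. The threshold therefore cannot consist entirely of single cascades towards one critical solution, and bifurcation along a common axis does not restore this picture. The proof assumes neither self-similarity nor any stability property, and it does not decide which alternative occurs. In 4+1 dimensions a related argument excludes a common critical solution outright.

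## I. Introduction

The boundary between dispersal and black-hole formation has a remarkably simple structure in spherical symmetry, as Choptuik discovered for a scalar field [1]. Close to the critical value $\eta_*$ of a parameter in the initial data, black-hole masses obey

$$M\propto|\eta-\eta_*|^{\gamma},\tag{1}$$

with the same $\gamma$ for all families. The accepted explanation is that the threshold is the stable manifold of a self-similar *critical solution* with one growing mode [2,3]. Every threshold evolution then ends in a single cascade of ever smaller copies, or *echoes*, of that solution.

Abrahams and Evans [4] reported similar behavior for axisymmetric vacuum waves, but later simulations found exponents and threshold solutions that depend on the family [5–7]. Baumgarte, Gundlach and Hilditch [8] added two families of Nakamura waves, tuned to about six digits. Their threshold solutions are approximately self-similar and differ from each other. A subsequent comparison of three codes [9] supports the same picture.

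These conclusions hold only at the available level of fine-tuning. As Pretorius [10] points out, slowly decaying modes could hide a universal solution. From simulations with twist he speculates that twist-free threshold solutions are unstable, that the collapsing region bifurcates repeatedly along the axis, and that more general data evolve locally towards a generic axisymmetric solution.

In this paper we establish a limit on universality that no amount of fine-tuning can remove. By Birkhoff's theorem a vacuum critical solution cannot be spherical, so if it is axisymmetric it must point in some direction. Quadrupolar waves that are symmetric about the $z$-axis can be deformed into waves that are symmetric about the $x$-axis while the half-turns about all three axes remain symmetries. We show that an echo cannot turn continuously during this deformation.

The closest earlier work is by Bizoń, Chmaj and Schmidt [11], and the idea of exploiting symmetry-related copies of a critical solution is theirs. In a cohomogeneity-two reduction of 4+1 gravity they argued heuristically that the basins of three such copies must be separated by a codimension-two attractor, which they then found numerically (see also [12]). Their ansatz fixes the center of collapse and labels the copies, and they take the threshold to be connected. In 3+1 dimensions, collapse may occur at any number of places, and little is known about the threshold. Our main task is to attach to an echo a label that is independent of gauge and position, and to prove that the label is rigid. To our knowledge, the resulting theorem is the first rigorous obstruction to the standard picture for 3+1 vacuum waves.

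Section II describes the initial data and Sec. III our tools. The results are proved in Sec. IV, and Sec. V discusses their scope. We set $G=c=1$.

## II. Gravitational wave initial data

For conformally flat, maximal data on $\Sigma=\mathbb R^3$, with $\gamma_{ij}=\psi^4\delta_{ij}$ and $K_{ij}=\psi^{-2}\hat A_{ij}$, the vacuum constraints read

$$\hat A^i{}_i=0,\qquad \partial^j\hat A_{ij}=0,\qquad \Delta\psi=-\tfrac18|\hat A|^2\psi^{-7},\tag{2}$$

with $\psi\to1$ at infinity. Operators and norms in Eq. (2) are flat.

### A. Quadrupolar Nakamura waves

We write Nakamura's quadrupolar solutions [13,14] in Cartesian form. Let $Q$ be a constant, symmetric, trace-free matrix. Let $f$ be a smooth function of $s=r^2$ that decays, with all its derivatives, faster than any power. Define

$$\sigma_{ij}[f,Q]=k_1Q_{ij}+k_2\big(x_iQ_{jk}x^k+x_jQ_{ik}x^k\big)+\big(k_3x_ix_j+k_4\delta_{ij}\big)Q_{kl}x^kx^l,\tag{3}$$

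where

$$k_1=f+\tfrac83sf'+\tfrac23s^2f'',\quad k_2=-2f'-\tfrac23sf'',\quad k_3=\tfrac13f'',\quad k_4=\tfrac43f'+\tfrac13sf''.\tag{4}$$

This tensor is smooth, transverse and trace-free (see the Appendix). Its curl, $\epsilon_{ikl}\partial_k\sigma_{lj}$, is symmetric and has the same properties, and it describes a wave of the opposite parity.

Up to a rotation and a positive factor, every $Q\ne0$ equals

$$Q_\chi=\mathrm{diag}(1+\chi,\;1-2\chi,\;-2+\chi),\qquad 0\le\chi\le1.\tag{5}$$

We fix profiles $f$ and $\tilde f$, not both zero, and set

$$\hat A=\mathcal A\,\sigma_\chi,\qquad \sigma_\chi=\sigma[f,Q_\chi]+\mathrm{curl}\,\sigma[\tilde f,Q_\chi],\qquad \mathcal A\ge0.\tag{6}$$

The tensor $\sigma_\chi$ never vanishes identically. Indeed, its two terms have opposite parity, the radial component of $\sigma[f,Q]$ is $fQ_{rr}$, and $\mathrm{curl}\,\mathrm{curl}=-\Delta$ on transverse trace-free tensors.

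For $\chi=0$ and $\tilde f=0$, the choices $f=e^{-s/2}$ and $f=(5-s)e^{-s/2}$ give families A and B of [8]. A nonzero $\tilde f$ adds twist.

Let $N[h]$ denote the decaying solution of $\Delta N[h]=-h$. The functions $1$ and $1+N[|\hat A|^2/8]$ are a subsolution and a supersolution of the last equation in (2), so a smooth solution $\psi$ exists between them. It is unique by the maximum principle. It therefore shares the symmetries of $\hat A$ and, by elliptic estimates, depends continuously on $(\chi,\mathcal A)$.

### B. Interpolating families

Let $R_x$, $R_y$ and $R_z$ be the half-turns about the coordinate axes. We call a family of smooth vacuum data on $\mathbb R^3$, labelled by $q=(\chi,\mathcal A)\in P=[0,1]\times[0,\mathcal A_1]$, an *interpolating family* if:

1. the data depend continuously on $q$ in $C^\infty_{\rm loc}$;
2. all members are invariant under $R_x$, $R_y$ and $R_z$;
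3. the members with $\chi=0$ are axisymmetric about the $z$-axis, and those with $\chi=1$ about the $x$-axis.

The data (6) form such a family. For them, condition 2 is no restriction, since every $Q$ can be diagonalized.

## III. Methods

### A. Evolution

We use four standard results.

*Maximal development* [15]. The data $q$ have a unique maximal globally hyperbolic development $(M_q,g_q)$. Symmetries of the data extend uniquely to isometries that preserve the time orientation, and we denote these by the same symbols.

*Cauchy stability* [16]. Let $q_n\to q$, and let $U\subset M_q$ be open with compact closure. For large $n$ there are embeddings $\iota_n:U\to M_{q_n}$, preserving the time orientation and equal to the identity on $U\cap\Sigma$, such that $\iota_n^*g_{q_n}\to g_q$ in every $C^k$.

*Stability of Minkowski space* [17]. Maximal, strongly asymptotically flat vacuum data on $\mathbb R^3$ that are sufficiently close to flat data in weighted norms have a geodesically complete, dispersing development.

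*Penrose's theorem* [18], in its one-sided form. Suppose a surface bounds a compact region in a noncompact Cauchy slice of a vacuum spacetime and is *outer trapped*, meaning that its outgoing null expansion is negative. Then the spacetime is future null incomplete.

Cauchy stability also controls the symmetries. If $U$ is connected, contains the origin of $\Sigma$ and is invariant under $R_z$, then

$$\iota_n^{-1}R_z\,\iota_n\to R_z\quad\text{in }C^1\text{ on compact subsets of }U.\tag{7}$$

To see this, note that these isometries agree on $\Sigma$ and map unit normals to unit normals, so their derivatives at the origin converge. An isometry is recovered from its value and derivative at one point by integrating the geodesic equation along finitely many segments. This construction depends continuously on the metric.

### B. Diagnostics

Let $B_r$ be the closed coordinate ball of radius $r$ about the origin $o$ of $\mathbb R^4$, with coordinates $w^a$. Let $\rho(t)$ be the rotations of the $(w^1,w^2)$-plane, let $\zeta=w^1\partial_2-w^2\partial_1$ be their generator, and write $\rho=\rho(\pi)$.

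A **model** is a smooth vacuum metric $Z$ on $B_1$ that is invariant under $\rho(t)$ and whose only Killing fields, on any connected neighborhood of $o$, are the constant multiples of $\zeta$. We fix a family $\mathcal Z$ of models that is compact in $C^4$.

This definition covers any would-be universal solution with a distinguished central observer. By this we mean that all Killing fields near $o$ vanish at $o$, with derivatives that annihilate the observer's four-velocity. They then form a subalgebra of $so(3)$, and there are three cases.

- The full algebra is impossible. By Birkhoff's theorem a spherical vacuum metric with a regular center is flat, and so has translations as well.
- If the algebra is trivial, no axisymmetric spacetime can approach the solution, as the first step in the proof of Lemma 3 will show.
- If the algebra is one-dimensional, the solution is a model in suitably scaled normal coordinates.

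For a self-similar solution, $\mathcal Z$ consists of rescaled neighborhoods of the central worldline over one echoing period. Finitely many such solutions may be combined, and aperiodic behavior is allowed as long as $\mathcal Z$ is compact.

An **$\varepsilon$-copy at scale $\ell$** in a connected spacetime $(M,g)$ is an embedding $\phi:B_1\to M$ such that

$$\|\ell^{-2}\phi^*g-Z\|_{C^4(B_1)}<\varepsilon\quad\text{for some }Z\in\mathcal Z.\tag{8}$$

In $M_q$ we count only copies to the future of $\Sigma$. No slicing or preferred position enters this definition.

If $h$ is an isometry of $M$ that maps $\phi(o)$ into the interior of the copy, its **jet** $j(h)=(p,L)$ consists of the value and derivative of $\phi^{-1}h\phi$ at $o$. We use the Euclidean inner product on jets and abbreviate $j_0=(0,I)$ and $j_\rho=(0,\rho)$.

For a metric $g$ on $B_1$ and a jet $j=(p,L)$, define

$$E(g,j)(w)=\exp^g_p\!\big(L\,(\exp^g_o)^{-1}w\big).\tag{9}$$

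By compactness there is an $r>0$ such that $E$ is defined on $B_r$ for all $g$ near $\mathcal Z$ and all $j$ near $j_0$ or $j_\rho$. It is $C^2$ in $(j,w)$, with derivatives that depend continuously on $g\in C^4$. Isometries commute with the exponential map, so an isometry with jet $j$ equals $E(g,j)$ on $B_r$.

## IV. Results

### A. Existence of the threshold

We first verify that the waves (6) cross a threshold. The scaling argument below is a version, uniform in $\chi$, of that of Bai and Ó Murchadha [19].

**Proposition 1.** *There are constants $0<\mathcal A_0<\mathcal A_1$, independent of $\chi$, such that the data (6) disperse for $\mathcal A\le\mathcal A_0$ and contain an outer trapped sphere for $\mathcal A\ge\mathcal A_1$.*

*Proof.* For small $\mathcal A$ the source in Eq. (2) is $O(\mathcal A^2)$ and decays rapidly. Hence $\psi=1+M/2r+O(\mathcal A^2r^{-2})$ with $M=O(\mathcal A^2)$, and similarly for its derivatives. The extrinsic curvature is $O(\mathcal A)$ and decays rapidly. The first claim now follows from [17].

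For $\mathcal A\ge1$ write $\psi=\mathcal A^{1/4}u$. Then

$$u=\mathcal A^{-1/4}+N[h],\qquad h=\tfrac18|\sigma_\chi|^2u^{-7}.\tag{10}$$

All constants below are independent of $\chi$ and $\mathcal A$. The difference $u-1-N[|\sigma_\chi|^2/8]$ is subharmonic where it is positive, and its limit at infinity is nonpositive. Thus $u\le C$, and so $h\ge c|\sigma_\chi|^2$.

Equation (10) then gives $u\ge c'/(1+r)$. In turn $h\le C'(1+r)^7|\sigma_\chi|^2$, so that $h$ decays rapidly and uniformly. Consequently

$$u=\mathcal A^{-1/4}+\frac{\mu}{r}+O(r^{-2}),\qquad \partial_ru=-\frac{\mu}{r^2}+O(r^{-3}),\tag{11}$$

where $\mu=(4\pi)^{-1}\int h\,d^3x\ge\mu_0>0$.

The outgoing expansion of a coordinate sphere is $\Theta=\psi^{-2}(2/r+4\partial_r\psi/\psi)+\psi^{-6}\hat A_{rr}$. Therefore

$$\tfrac12ru\psi^2\Theta=u+2r\partial_ru+\tfrac12ru^{-3}(\sigma_\chi)_{rr}=\mathcal A^{-1/4}-\frac\mu r+O(r^{-2}).\tag{12}$$

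Fix $r$ so large that the last term is smaller than $\mu_0/2r$. Then $\Theta<0$ whenever $\mathcal A^{-1/4}<\mu_0/2r$. ∎

For an interpolating family, let $S\subset P$ be any set that contains the edge $\mathcal A=\mathcal A_1$ and misses the edge $\mathcal A=0$. We call its boundary $\mathcal T$ in $P$ a **threshold**, and the spacetimes $M_q$ with $q\in\mathcal T$ **threshold solutions**.

For the data (6), Proposition 1 and Penrose's theorem allow each of the usual choices of $S$: the data that form an outer trapped surface, those that are future incomplete, or those that do not disperse. In each case $\mathcal T$ stays away from flat space. We do not assume that $\mathcal T$ is smooth or connected.

### B. Curvature at the center

The obstruction is easiest to see on the central worldline. Take $\tilde f=0$, so that the data are also symmetric under reflections. At the center the magnetic part of the Weyl tensor then vanishes, and the electric part is $\mathrm{diag}(E_x,E_y,E_z)$ with zero trace.

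At $\chi=0$ we have $E_x=E_y$, and at $\chi=1$ we have $E_x=-2E_y$. Along any continuous path of central events that joins these two edges, $E_xE_y$ must therefore vanish somewhere. So must the cubic curvature invariant $\mathcal J\propto E_xE_yE_z$. At that event, either the curvature is zero or the identity $\mathcal I^3=27\mathcal J^2$, which holds on every axis of symmetry, fails.

This observation alone is insufficient, because collapse may occur away from the center. We next remove that restriction.

### C. Orientation of the echoes

The following lemma is a local form of the classical semicontinuity of isometry groups (compare [20]).

**Lemma 1.** *Let $g_n\to Z\in\mathcal Z$ in $C^4$. Let $h_n=E(g_n,j_n)$ be isometries of $g_n$ with $d_n=|j_n-j_0|\to0$ and $d_n>0$. Then, along a subsequence,*

$$h_n=\mathrm{id}+c\,d_n\zeta+o(d_n)\quad\text{in }C^1(B_r),\qquad c\neq0.\tag{13}$$

*Proof.* Pass to a subsequence for which $(j_n-j_0)/d_n$ tends to a unit vector $v$. Since $E(g_n,j_0)=\mathrm{id}$, the mean value formula gives

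$$(h_n-\mathrm{id})/d_n\to\xi:=\partial_jE(Z,j_0)\,v\quad\text{in }C^1.$$

The value and derivative of $\xi$ at $o$ are given by $v$, so $\xi\ne0$. Dividing $h_n^*g_n-g_n=0$ by $d_n$ and taking the limit gives $\mathcal L_\xi Z=0$. Because $Z$ is a model, $\xi=c\zeta$. ∎

**Lemma 2.** *There are $\kappa\in(0,\tfrac12)$ and $\varepsilon_0>0$, depending only on $\mathcal Z$, such that the following hold for every $\varepsilon_0$-copy in any spacetime.*

*(i) If $R$ is an isometric involution and $|j(R)-j_\rho|<\kappa$, then $|j(R)-j_\rho|<\kappa/2$.*

*(ii) Two distinct, commuting isometric involutions cannot both satisfy this inequality.*

*Proof.* We take $\kappa$ so small that the maps (9) in question send $B_{r/2}$ into $B_r$ and can be composed.

We first show that, for small $\kappa$, no $Z\in\mathcal Z$ has an isometry $R=E(Z,j)$ with $R\circ R=\mathrm{id}$ on $B_{r/2}$ and $0<|j-j_\rho|\le\kappa$. Otherwise there are models $Z_n\to Z$ with such isometries $R_n\ne\rho$ whose jets tend to $j_\rho$. The isometries $h_n=\rho R_n$ satisfy the hypotheses of Lemma 1, and

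$$(\rho h_n\rho)\circ h_n=R_n\rho\,\rho R_n=\mathrm{id}.$$

Since $\rho$ preserves $\zeta$, Eq. (13) turns the left-hand side into $\mathrm{id}+2c\,d_n\zeta+o(d_n)$. This is a contradiction. We fix $\kappa$ accordingly.

Now consider any sequence of $\varepsilon_n$-copies with $\varepsilon_n\to0$, and involutions $R_n$ with $|j(R_n)-j_\rho|<\kappa$. Along a subsequence, the rescaled metrics converge to some $Z\in\mathcal Z$ and the jets converge to some $j$. The limit $E(Z,j)$ is an isometric involution of $Z$, so $j=j_\rho$ by the previous paragraph. Thus $j(R_n)\to j_\rho$, which proves (i) for small $\varepsilon_0$.

If (ii) failed for every $\varepsilon_0$, we would obtain such a sequence with two involutions $R_n$ and $R_n'$, both with jets tending to $j_\rho$. Their product $h_n$ is an involution with jet tending to $j_0$. Its jet differs from $j_0$, because an isometry of a connected spacetime with trivial jet is the identity. Lemma 1 then gives $\mathrm{id}=h_n\circ h_n=\mathrm{id}+2c\,d_n\zeta+o(d_n)$, again a contradiction. ∎

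We call a copy **aligned** with $R$ if $j(R)$ is defined and $|j(R)-j_\rho|<\kappa$. This has a simple geometric meaning. In the coordinates of the copy, the map $W=\tfrac12(\mathrm{id}+\rho R)$ is $C^1$-close to the identity and satisfies $W\circ R=\rho\circ W$. The fixed surface of $R$ is therefore a small deformation of the axis of the model.

By Lemma 2(i), alignment is both an open and a closed condition. It is thus constant along any $C^1$-continuous path of $\varepsilon_0$-copies. In particular, all sufficiently late echoes of a cascade that converges to a self-similar solution have the same alignment. Alignment with $R$ is also preserved by isometries that commute with $R$.

The next lemma shows that, in an axisymmetric spacetime, every copy sits on the axis and points along it. It allows for twist.

**Lemma 3.** *After decreasing $\varepsilon_0$, the following holds. If a spacetime has an effective isometric circle action $R(t)$, $t\in\mathbb R/2\pi\mathbb Z$, then every $\varepsilon_0$-copy in it is aligned with $R(\pi)$.*

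*Proof.* Otherwise there are non-aligned copies, in spacetimes with actions $R_n(t)$, whose rescaled metrics converge to some $Z\in\mathcal Z$. Let $\xi_n$ be the generator of the action in the coordinates of the $n$th copy.

A Killing field obeys $\nabla_a\nabla_b\xi_c=R_{cba}{}^d\xi_d$. It is therefore determined by its value and derivative at $o$ through linear ordinary differential equations along rays, and the coefficients of these equations converge. Normalizing the initial values and passing to a subsequence, we obtain a nonzero Killing field of $Z$ as a $C^2$ limit. Hence there are numbers $a_n\ne0$ with $a_n\xi_n\to\zeta$.

It follows that the jet $j_n(t)$ of $R_n(a_nt)$ converges to $(0,\rho(t))$, uniformly for $0\le t\le3\pi$. The inner product of $j_n(t)-j_0$ with $(0,\partial\zeta)$ converges to $2\sin t$, so it vanishes at some $t_n\to2\pi$.

Suppose that $j_n(t_n)\neq j_0$ along a subsequence. By Lemma 1, the unit vectors in the direction of $j_n(t_n)-j_0$ accumulate at a multiple of $(0,\partial\zeta)$. This is impossible, since they are orthogonal to it. Thus $j_n(t_n)=j_0$ for large $n$, and $R_n(a_nt_n)$ is the identity.

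Since the action is effective, $|a_n|t_n=2\pi m$ for an integer $m\ge1$. If $m\ge2$, then $R_n(a_nt)$ is also the identity at

$$t=t_n\lfloor m/2\rfloor/m\in[t_n/3,\,t_n/2].$$

On this interval, however, $j_n(t)$ stays away from $j_0$. Hence $m=1$, and $R_n(\pi)=R_n(a_nt_n/2)$ has a jet that tends to $j_\rho$. The copies are aligned for large $n$, contrary to assumption. ∎

### D. Failure of the standard picture

We can now prove our main result.

**Theorem.** *Let $\mathcal Z$ be a compact family of models, and let $0<\varepsilon\le\varepsilon_0$. Let $\mathcal T$ be a threshold of an interpolating family, for example of the Nakamura waves (6) with any profiles. Then at least one of the following holds.*

*(a) Some threshold solution contains no $\varepsilon$-copy below some positive scale.*

*(b) For every $\delta>0$ there is a threshold solution with $0<\chi<1$ that contains two $\varepsilon$-copies at scales below $\delta$, exactly one of which is aligned with $R_z$.*

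*In case (b), no continuous path of $\varepsilon_0$-copies joins the two copies, even after one of them is moved by an isometry that commutes with $R_z$.*

*Proof.* The last statement was established after Lemma 2. Assume that (a) fails, and fix $\delta>0$. Let $U_+$ be the set of $q\in P$ for which $M_q$ contains an $\varepsilon$-copy of scale less than $\delta$ that is aligned with $R_z$. Let $U_-$ be the set for which it contains such a copy that is not aligned with $R_z$. By assumption, $\mathcal T\subset U_+\cup U_-$.

Both sets are open. Indeed, let $\phi$ be a copy in $M_q$ and let $q_n\to q$. By Cauchy stability, $\iota_n\phi$ is an $\varepsilon$-copy at the same scale for large $n$. If $\phi$ is aligned with $R_z$, then so is $\iota_n\phi$ for large $n$, by Eq. (7). Conversely, suppose that infinitely many $\iota_n\phi$ are aligned. Their jets lie within $\kappa/2$ of $j_\rho$ by Lemma 2(i), so $\phi$ is aligned by Eq. (7).

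On the edge $\chi=0$, every copy is aligned with $R_z$, by Lemma 3. On the edge $\chi=1$, every copy is aligned with $R_x$, and hence not with $R_z$, by Lemma 2(ii). Thus $U_-$ misses the first edge and $U_+$ misses the second.

Suppose that no point of $\mathcal T$ lies in both sets. Then $\mathcal T\cap U_+$ and $\mathcal T\cap U_-$ are complementary open subsets of $\mathcal T$, and so both are compact. Therefore

$$C_+=(\mathcal T\cap U_+)\cup\{\chi=0\},\qquad C_-=(\mathcal T\cap U_-)\cup\{\chi=1\}$$

are disjoint compact sets whose union contains $\mathcal T$. Define the continuous functions

$$F_1(q)=\mathrm{dist}(q,C_+)-\mathrm{dist}(q,C_-),\qquad F_2(q)=\mathrm{dist}(q,P\setminus S)-\mathrm{dist}(q,S).\tag{14}$$

We have $F_1<0$ at $\chi=0$ and $F_1>0$ at $\chi=1$. Likewise $F_2\le0$ at $\mathcal A=0$ and $F_2\ge0$ at $\mathcal A=\mathcal A_1$. By the Poincaré–Miranda theorem [21], two continuous functions with these signs on opposite edges of a rectangle have a common zero. But $F_2$ vanishes only on $\mathcal T$, where $F_1\ne0$.

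Hence some $q\in\mathcal T$ lies in $U_+\cap U_-$. It lies on neither axisymmetric edge, which proves (b). ∎

To compare with the standard picture, we say that $\mathcal Z$ **governs the threshold near $q$** if $q$ has a neighborhood in $\mathcal T$ with the following two properties.

- *Convergence.* Each solution in the neighborhood contains, for every $\varepsilon>0$, $\varepsilon$-copies at arbitrarily small scales.
- *Common orientation.* There are $\varepsilon,\delta>0$ such that, in each of these solutions, either all or none of the $\varepsilon$-copies below scale $\delta$ are aligned with $R_z$.

These requirements are weaker than those of the standard picture, in which the small scales form one cascade that converges locally uniformly in the parameters. They also allow a mirror-symmetric pair of cascades, and any number of cascades along, and aligned with, one coordinate axis.

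**Corollary.** *For every compact family of models, the threshold of the quadrupolar Nakamura waves contains a point near which that family does not govern the threshold.*

*Proof.* Otherwise, cover the compact set $\mathcal T$ by finitely many such neighborhoods. Take the smallest of their values of $\delta$, and the smallest of $\varepsilon_0$ and their values of $\varepsilon$. Convergence excludes (a), and common orientation excludes (b). ∎

### E. Five spacetime dimensions

In 4+1 dimensions, copies at several centers cannot rescue uniqueness. We define copies as in Eq. (8), for a single metric on a five-dimensional ball.

**Proposition 2.** *Let $Z$ be a 4+1 vacuum metric with a distinguished central observer, in the sense of Sec. III B. For small $\varepsilon$, it cannot have $\varepsilon$-copies in both of the following: a spacetime with an effective isometric $SO(3)$ action whose orbits have dimension at most two, and a spacetime with an effective isometric $U(1)\times U(1)$ action.*

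*Proof.* The Killing fields of $Z$ near $o$ form an algebra $\mathfrak k\subset so(4)$, which acts linearly in normal coordinates. Suppose that copies of both kinds exist with $\varepsilon\to0$. In each, choose a basis of the symmetry algebra whose values and derivatives at $o$ are orthonormal as jets. As in Lemma 3, subsequences converge in $C^2$. The limits remain independent, and brackets converge.

Thus $\mathfrak k$ contains a two-dimensional abelian subalgebra, and also a three-dimensional subalgebra whose orbits have dimension at most two. The three-dimensional subalgebras of $so(4)$ are the two $su(2)$ factors, whose orbits are three-spheres, and the conjugates of the standard $so(3)$. The latter are maximal and have rank one. Hence $\mathfrak k=so(4)$.

Birkhoff's theorem now makes $Z$ flat near $o$. It then has translations, contrary to assumption. ∎

Threshold solutions with these two symmetries therefore never share a critical solution of this kind.

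## V. Discussion

The simulations of [8] found no evidence for a unique vacuum critical solution at about six digits of fine-tuning. We have proved that the standard picture fails on the exact threshold of the quadrupolar family that contains those data. This holds for every radial profile, with or without twist, and for any compact collection of axisymmetric candidates without further symmetry. Adding more such solutions to the collection, or allowing bifurcation along the axis as in [10], does not remove the obstruction. With matter, a spherical critical solution has no axis and escapes the argument. In vacuum, Birkhoff's theorem closes this route.

The theorem has definite limits.

- It does not decide between (a) and (b). The first would be realized by a non-axisymmetric attractor with additional unstable modes, like that of [11]. The second would be realized by two differently oriented regions that become critical together.
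- The exceptional data may have measure zero in the threshold. Universality for generic data is not excluded, and we have not shown that the axisymmetric families A and B of [8] have different limits.
- We have not shown that threshold solutions are singular or self-similar. Limits with an additional Killing field, such as an exactly cylindrical core, are not models in our sense.

Finally, the proof indicates where to look. A search needs only the two parameters $\chi$ and $\mathcal A$, and for $\tilde f=0$ it can be carried out in one octant. One would tune $\mathcal A$ to the threshold and bisect in $\chi$ on whether the last echoes are aligned with the $z$-axis. If collapse remains at the center, the zero of $\mathcal J$ found in Sec. IV B provides a gauge-invariant signal of the transition.

## Appendix: Comparison with the axisymmetric Nakamura waves

The trace and divergence of the tensor (3) are

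$$\sigma^i{}_i=(2k_2+sk_3+3k_4)\,Q_{kl}x^kx^l,$$

$$\partial^j\sigma_{ij}=(2k_1'+2sk_2'+5k_2+2k_4)\,Q_{ik}x^k+2(k_2'+k_4'+sk_3'+3k_3)\,x_i\,Q_{kl}x^kx^l .$$

Equation (4) gives

$$k_1'=\tfrac{11}3f'+4sf''+\tfrac23s^2f''',\quad k_2'=-\tfrac83f''-\tfrac23sf''',\quad k_3'=\tfrac13f''',\quad k_4'=\tfrac53f''+\tfrac13sf''',$$

and all three brackets vanish on substitution.

For $Q=\mathrm{diag}(1,1,-2)$, the orthonormal spherical components are fixed by the vanishing trace and

$$\sigma_{\hat r\hat r}=f\,(1-3\cos^2\theta),\qquad \sigma_{\hat r\hat\theta}=(3f+2sf')\sin\theta\cos\theta,\qquad \sigma_{\hat\theta\hat\theta}-\sigma_{\hat\varphi\hat\varphi}=-3k_1\sin^2\theta .$$

For $f=e^{-s/2}$ we find

$$3f+2sf'=(3-s)e^{-s/2},\qquad 6k_1=(6-8s+s^2)e^{-s/2}.$$

For $f=(5-s)e^{-s/2}$ we find

$$3f+2sf'=(15-10s+s^2)e^{-s/2},\qquad 6k_1=(30-62s+17s^2-s^3)e^{-s/2}.$$

These reproduce families A and B of [8], including their normalization.
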